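\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{convention}{Conventions}
\newtheorem*{example}{Example}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}
\sloppy
\title{The Field Sizes of Multicast Network Coding:\\ A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Yin, Li and Long discovered that a multicast network with a linear solution over one finite field may have none over a larger field. We determine exactly which patterns of solvability occur, and nearly how many receivers they require. Specifically, we prove that: (i) A set $B$ of prime powers is the set of field sizes over which some multicast network has no scalar linear solution if and only if $B$ is finite and closed under passing to subfields; (ii) Such a set can be realized with $(\max B)^{1+o(1)}$ receivers, and the exponent is optimal; (iii) There are networks with $|T|$ receivers that need a field of size $\Omega(|T|/\log^7|T|)$, and networks that fail over a field of size $(|T|+1)/2$, whereas earlier lower bounds were of order $\sqrt{|T|}$; (iv) Every field of size at least $\max\{3,|T|-1\}$ suffices. In particular, solvability over both GF(2) and GF(3) does not imply solvability over all larger fields, which disproves three conjectures of Sun \emph{et al.}
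\end{abstract}

\section{Introduction}
In a multicast network, one source sends $\omega$ symbols through an acyclic network of unit-capacity channels, and each member of a set $T$ of receivers must recover all of them. Coding at intermediate nodes makes this possible as soon as each receiver has maximum flow $\omega$ \cite{ACLY}, and linear coding over a large enough finite field suffices \cite{LYC,KM}. Jaggi \emph{et al.} \cite{Jaggi} showed that every GF($q$) with $q\ge|T|$ is large enough.

Following \cite{SYLL}, write $q_{min}$ for the smallest field size that admits a linear solution and $q^*_{max}$ for the largest that does not. When $\omega=2$, solvability is monotone in the field size, and fields of size $O(\sqrt{|T|})$ suffice \cite{FS}. Networks with $q_{min}$ of order $\sqrt{|T|}$ are given in \cite{FRT,LL,SYLL}. We know of no larger lower bound on $q_{min}$ or $q^*_{max}$ for any $\omega$, and the bound $|T|$ has been believed not to be tight \cite{Anderson}.

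The main theorem of Sun, Yin, Li and Long \cite{SYLL} is that monotonicity fails for $\omega\ge3$. For instance, one of their networks is solvable over GF(7) but not over GF(8). The strongest later result that we know is due to Sun, Li and Li \cite{SLL}. They proved that $q^*_{max}-q_{min}$ is unbounded, and that any two distinct primes have infinitely many pairs of powers $q<q'$ for which some network is solvable over GF($q$) but not over GF($q'$). Both papers exploit a nontrivial proper subgroup of $\GF(q)^\times$. It was conjectured in \cite{SYLL} that, without such a subgroup, solvability over GF($q$) passes to all larger fields. The preprint \cite{Ambadi} claims a proof for $q=2$. The general problem of understanding the fields over which a network is solvable is stressed in \cite{Anderson}.

Two restrictions are evident. A network fails over only finitely many fields, and if it fails over a field then it fails over every subfield. The strongest possible form of non-monotonicity is therefore the following statement.

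\begin{itemize}
\item[$(*)$] \emph{Subject to these two restrictions, the fields over which a multicast network has no linear solution can be prescribed arbitrarily.}
\end{itemize}

We prove $(*)$, with a nearly optimal number of receivers. In more detail:
\begin{itemize}
\item every permitted set of field sizes, with largest member $Q$, is realized by a network with $Q^{1+o(1)}$ receivers;
\item a network with 15 receivers is solvable over GF(2) but not over GF(3), so the claim of \cite{Ambadi} is incorrect;
\item $q_{min}$ can be of order $|T|/\log^7|T|$, and $q^*_{max}$ can be at least $(|T|+1)/2$, so the bound of \cite{Jaggi} is close to the truth;
\item that bound can nevertheless be lowered by one for every field except GF(2).
\end{itemize}

For general multi-source networks, Dougherty, Freiling and Zeger \cite{DFZ} encoded arbitrary polynomial equations in the demands of the receivers. We borrow their idea of simulating arithmetic. Their method does not apply to multicast, where a receiver can only require a determinant to be nonzero. Our main idea is that finiteness of the field can enforce equations: if an equation is violated in many places, the violations generate so many distinct values that the field cannot hold them.

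Section \ref{Sec:Fund} states the classification and gives small examples. Section \ref{Sec:Gap} describes the possible values of $q_{min}$ and $q^*_{max}$. Section \ref{Sec:General} introduces the general network behind the classification. Section \ref{Sec:Bounds} compares $q_{min}$ with $|T|$, and Section \ref{Sec:Summary} lists what remains open. The longer proofs are in the Appendix.

\section{Fundamental Results}\label{Sec:Fund}
\begin{convention}
A \emph{multicast network} is a finite acyclic directed multigraph with a source $s$ of out-degree $\omega$ and a set $T$ of receivers, each reachable from $s$ by $\omega$ edge-disjoint paths. A linear code over a finite field $F$ gives every edge $e$ a coding vector $f_e\in F^\omega$. The edges leaving $s$ carry the unit vectors, and every other $f_e$ is a linear combination of the vectors entering the tail of $e$. The code is a \emph{solution} if the vectors entering each receiver span $F^\omega$. ``Solvable'' always refers to such scalar linear codes.

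We describe networks through their symbols. Each source symbol is held by the head of its edge. To \emph{form} a new symbol from given ones, we add a node with an edge from each of their holders, followed by one edge to a new node, which holds the new symbol. A receiver \emph{gets} a symbol through an edge from its holder. A holder has only one incoming edge, so we may assume that it forwards its symbol unchanged. Our receivers have no outgoing edges.

Let $\mathcal B(\mathcal N)$ be the set of prime powers $q$ such that $\mathcal N$ is not solvable over GF($q$). A set $B$ of prime powers is \emph{admissible} if it is finite and $q^m\in B$ implies $q\in B$. Logarithms are to base 2, implied constants are absolute, and
\[
\psi(q)=\sqrt{\log(4q)\cdot\log\log(4q)},
\]
so that $2^{O(\psi(q))}=q^{o(1)}$. \hfill$\square$
\end{convention}

\begin{theorem}\label{thm:main}
A set $B$ of prime powers equals $\mathcal B(\mathcal N)$ for some multicast network $\mathcal N$ if and only if $B$ is admissible. If $B$ is admissible with largest member $Q$, then $\mathcal N$ can be chosen with
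\[
|T|\le Q\cdot2^{O(\psi(Q))},
\]
while every choice has $|T|>Q$.
\end{theorem}
\begin{proof}
By \cite{Jaggi}, every member of $\mathcal B(\mathcal N)$ is smaller than $|T|$. A solution over GF($q$) is also one over GF($q^m$). This gives the necessity and the last assertion.

A single edge realizes $B=\emptyset$. Otherwise, take the networks $\mathcal N_q$, $q\in B$, of Lemma \ref{lem:one} below, and \emph{merge} them as follows. Duplicate receivers until all the networks have equally many. Then identify all the sources and, for each $i$, all the $i$th receivers. The source dimensions add up, and the matrix of coding vectors at a merged receiver is block diagonal, with one block for each $q$. Hence the merged network is solvable over $F$ exactly when every $\mathcal N_q$ is. Since $B$ is closed under subfields, it fails exactly for $|F|\in B$. Its number of receivers is the largest among those of the $\mathcal N_q$.
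\end{proof}

\begin{lemma}\label{lem:one}
For every prime power $q$, there is a multicast network $\mathcal N_q$ with at most $q\cdot2^{O(\psi(q))}$ receivers that is solvable over a finite field $F$ if and only if $F$ is not isomorphic to a subfield of GF($q$).
\end{lemma}

The proof is given in Appendix \ref{App:one}. Some of the consequences can already be seen on much simpler networks.

Let $\mathcal S$ be a family of nonempty subsets of $\{1,\dots,n\}$. The \emph{subset-sum network} of $\mathcal S$ has source symbols $X,Z_1,\dots,Z_n$. Form $Y_i$ from $X$ and $Z_i$ for each $i$, and form $W$ from $Y_1,\dots,Y_n$. For each $S\in\mathcal S$, a receiver gets $W$, the $Z_i$ with $i\in S$, and the $Y_i$ with $i\notin S$.

\begin{lemma}\label{lem:sum}
The subset-sum network is solvable over $F$ if and only if there are $x_1,\dots,x_n\in F$ with $\sum_{i\in S}x_i\ne0$ for all $S\in\mathcal S$.
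\end{lemma}
\begin{proof}
Write $Y_i=\alpha_iX+\gamma_iZ_i$ and $W=\sum_i\beta_iY_i$. Subtracting multiples of its other symbols from $W$, the receiver of $S$ obtains $(\sum_{i\in S}\alpha_i\beta_i)X$. Its determinant is therefore
\[
\pm\Big(\sum_{i\in S}\alpha_i\beta_i\Big)\prod_{i\notin S}\gamma_i.
\]
Given a solution, put $x_i=\alpha_i\beta_i$. Conversely, put $\alpha_i=x_i$ and $\beta_i=\gamma_i=1$.
\end{proof}

\begin{example}
Let $p$ be a prime, let $n=(p-1)^2+1$, and let $\mathcal S$ consist of all subsets of size 1 or $p$. In any characteristic other than $p$, the choice $x_i=1$ gives a solution. Over GF($p$), the $x_i$ must be nonzero, so $p$ of them are equal and have sum zero. Thus there is no solution.

For $p=3$, the network has $\omega=6$ and 15 receivers, and it is solvable over GF(2) but not over GF(3). This contradicts the main theorem of \cite{Ambadi}. For $p=5$, the network is solvable over GF(2), GF(3) and GF(4), but not over GF(5). This disproves the last three conjectures listed in \cite[Sec.~VI]{SYLL}.
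\end{example}

The non-monotonicity in \cite{SYLL} occurs already for $\omega=3$, so one may ask whether Theorem \ref{thm:main} holds with $\omega=3$. It does not.

\begin{proposition}\label{prop:klein}
A multicast network with $\omega=3$ that is solvable over GF(2) is also solvable over every finite field of characteristic other than 7 in which $x^2+x+2$ has a root. In particular, it is solvable over GF(11), so the admissible set $\{11\}$ is not realized with $\omega=3$.
\end{proposition}

The proof is given in Appendix \ref{App:klein}.

\section{Possible Values of $q_{min}$ and $q^*_{max}$}\label{Sec:Gap}
Infinitely many pairs $(q_{min},q^*_{max})$ with $q_{min}<q^*_{max}$ were found in \cite{SLL}. Theorem \ref{thm:main} identifies all of them.

\begin{corollary}
Let $q<q'$ be prime powers. Some multicast network has $q_{min}=q$ and $q^*_{max}=q'$ if and only if $q'$ is not a power of $q$.
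\end{corollary}
\begin{proof}
The condition is clearly necessary. If it holds, let $B$ consist of the prime powers below $q$ and the sizes of the subfields of GF($q'$). Then $B$ is admissible, $q\notin B$ and $\max B=q'$.
\end{proof}

Taking $B=\{p\}$ for a large prime $p$ gives networks with $q_{min}=2$ and $q^*_{max}\ge|T|^{1-o(1)}$. If $q_{min}$ may grow slowly, the gap can be linear in $|T|$.

\begin{theorem}\label{thm:linear}
For every $k\ge1$, there is a multicast network with $|T|=2^{k+1}-1$, $q_{min}\le2k+2$ and $q^*_{max}\ge2^k=(|T|+1)/2$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:sum} to all nonempty subsets of $\{1,\dots,k+1\}$. Any $k+1$ elements of GF($2^k$) are linearly dependent over GF(2), so this field admits no solution. By Bertrand's postulate, there is a prime $p$ with $k+1<p\le2k+2$, and $x_i=1$ is a solution over GF($p$).
\end{proof}

The obstruction here is the familiar one for binary projective geometries in the critical problem of Crapo and Rota \cite{CR}.

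\section{A General 5-Layer Network Built from Tests}\label{Sec:General}
The networks $\mathcal N_q$ have five layers, like those of \cite{SYLL}, but their receivers are chosen selectively. We specify them in the following language.

A \emph{scheme} consists of an ordered list of \emph{variables}, finitely many \emph{rules} for each variable, and a set of \emph{tests}. A rule $r$ for a variable $v$ is a formula
\[
v=\sum_{u\in I(r)}k_{r,u}\,u,
\]
where $I(r)$ is a set of variables that precede $v$. The \emph{weights} $k_{r,u}$ are distinct indeterminates. Every variable has the \emph{null rule} $v=0$. A \emph{weighting} over $F$ gives each weight a value in $F$.

A test selects a \emph{root} variable, one rule for each of the other variables, and an \emph{extra rule} for one non-root variable $t$. Set the root to 1 and evaluate the other variables in order by the selected rules. A weighting \emph{passes} the test if the extra rule gives a value different from that of $t$.

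When we describe a test, every variable that is not mentioned has the null rule. If the extra rule is null, the test requires $t\ne0$. In particular, ``$k_{r,u}\neq0$'' is a test, with root $u$. The \emph{size} of a scheme is its total number of variables, rules, weights and tests.

\begin{algorithm}\label{Alg}
Given a scheme, construct a network as follows.

\noindent\underline{\emph{Step 1}}. Create one source symbol $X_v$ for each variable $v$. The source and the holders of these symbols are layers 1 and 2.

\noindent\underline{\emph{Step 2}}. For each rule $r$ of each variable $v$, form a symbol $Y_r$ from $X_v$ and the $X_u$ with $u\in I(r)$. This gives layers 3 and 4.

\noindent\underline{\emph{Step 3}}. For each rule $r$ of each variable $v$, add a receiver that gets $Y_r$ and the symbols of the null rules of all other variables.

\noindent\underline{\emph{Step 4}}. For each test, add a receiver that gets the symbols of the selected rules and of the extra rule. \hfill$\square$
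\end{algorithm}

\begin{theorem}\label{thm:scheme}
The network of Algorithm \ref{Alg} is solvable over $F$ if and only if some weighting over $F$ passes all the tests.
\end{theorem}
\begin{proof}
Let $\pi_r$ be the coefficient of $X_v$ in $Y_r$, where $r$ is a rule of $v$. The receivers of Step 3 have triangular matrices, and they all decode exactly when every $\pi_r$ is nonzero. In that case we can write
\[
Y_r=\pi_r\Big(X_v-\sum_{u\in I(r)}k_{r,u}X_u\Big),
\]
and every weighting arises in this way.

Consider a test. The equations $Y_r=0$ for its $\omega-1$ selected rules have a one-dimensional space of solutions, spanned by the vector of values computed in the test. The receiver has full rank exactly when the symbol of the extra rule is nonzero on this vector, that is, when the test is passed.
\end{proof}

If the tests can be passed over some field, then every receiver has maximum flow $\omega$, so the result is indeed a multicast network. Its number of receivers is at most the size of the scheme.

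The scheme for Lemma \ref{lem:one} is built from \emph{valves}. A valve multiplies its input by a gain. Over the permitted fields, all gains can be made zero. Over GF($q$), this is impossible, because it would produce an element $\xi$ with $\xi^q\ne\xi$. Using valves, we build many routes along which a value is transformed, and we test that pairs of routes deliver different values. When the gains are zero, the two routes of a pair simply deliver 0 and 1. When the gains are nonzero, every step permutes GF($q$), and collisions are so frequent that $q^{1+o(1)}$ tests catch one for every weighting.

\section{Multicast Networks with $q_{min}$ Nearly Linear in $|T|$}\label{Sec:Bounds}
Theorem \ref{thm:main}, applied to all prime powers up to $Q$, gives $q_{min}\ge|T|^{1-o(1)}$. If we do not prescribe the behavior over larger fields, the loss can be reduced to a power of the logarithm.

We use the fact that a receiver can forbid a cycle from having gain 1. This appears for a single cycle with parallel edges in \cite{SYLL}, and a similar condition underlies field-size bounds for maximally recoverable codes \cite{KLR}. We also need the following case of a lemma of Janzer.

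\begin{lemma}[{\cite[Lemma 2.2]{Janzer}}]\label{lem:janzer}
Let $k\ge2$, and let $G$ be a graph with $n$ vertices and maximum degree $\Delta$. Suppose that its vertices are partitioned into classes, and that no vertex has two neighbors in the same class. If $G$ has $H$ closed walks $(x_1,\dots,x_{2k})$, then at most
\[
32k^{3/2}\Delta^{1/2}n^{1/(2k)}H^{1-1/(2k)}
\]
of them have $x_i$ and $x_j$ in the same class for some $i\ne j$.
\end{lemma}

\begin{theorem}\label{thm:polylog}
For every $Q\ge2$, there is a multicast network with $O(Q\log^7Q)$ receivers and $q_{min}>Q$.
\end{theorem}
\begin{proof}
By merging, it suffices to find, for each prime power $q$, a network with $O(q\log^7q)$ receivers that is not solvable over GF($q$). Let $k=\lceil\log(4q)\rceil$, $\Delta=Ck^3$ and $w=\Delta+1$, where $C$ is a large absolute integer.

Take source symbols $X_1,\dots,X_w$, and form $Y_{uv}=\alpha_{uv}X_u+\alpha_{vu}X_v$ for each pair $\{u,v\}$. For each ordered pair $(u,v)$, add a receiver that gets $Y_{uv}$ and all source symbols except $X_u$. These receivers force all $\alpha_{uv}$ to be nonzero. Put $g_{uv}=-\alpha_{uv}/\alpha_{vu}$, so that $g_{vu}=g_{uv}^{-1}$.

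A \emph{cycle} is a sequence $(v_1,\dots,v_{2k})$ of distinct indices, read cyclically. Its receiver gets the symbols $Y_{v_iv_{i+1}}$ and the source symbols off the cycle. This receiver has maximum flow $w$, and it fails exactly when $\prod_ig_{v_iv_{i+1}}=1$.

Fix the $g_{uv}$. Let $G$ have vertex set $\{1,\dots,w\}\times\GF(q)^\times$, with $(u,y)$ adjacent to $(v,g_{uv}y)$ for $v\ne u$. Partition the vertices by their first coordinate. The graph is $\Delta$-regular, so $\Delta$ is an eigenvalue and $H\ge\Delta^{2k}$. By Lemma \ref{lem:janzer}, the fraction of closed walks that repeat a class is at most $32C^{-1/2}(wq)^{1/(2k)}$. Since $k\ge3$ and $q<2^k$, this is $O(C^{-1/3})$, and hence at most $1/2$ for large $C$.

Each remaining closed walk projects to a failing cycle, and each failing cycle has $q-1$ lifts. There are at most $w\Delta^{2k-1}\le2\Delta^{2k}$ cycles in all. Thus a uniformly random cycle fails with probability at least $1/(4q)$.

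Add receivers for $\lceil4qw^2\ln q\rceil$ independent random cycles. There are fewer than $q^{w^2}$ choices of the $g_{uv}$. By the union bound, with positive probability every choice has a failing receiver. The number of receivers is $O(qw^2\log q)=O(q\log^7q)$.
\end{proof}

Theorem \ref{thm:linear} with $k=1$ gives a network with three receivers that fails over GF(2). So the bound of \cite{Jaggi} is attained for this field. It is attained for no other field.

\begin{theorem}\label{thm:brooks}
If $q\ge3$, then every multicast network with at most $q+1$ receivers is solvable over GF($q$).
\end{theorem}

The proof is given in Appendix \ref{App:brooks}.

\section{Summary and Discussions}\label{Sec:Summary}
Apart from finiteness and closure under subfields, nothing constrains the set of fields over which a multicast network fails. The number of receivers needed to realize such a set is its largest member raised to the power $1+o(1)$. In particular, the square-root bound for two source symbols does not extend to general networks.

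The classification is complete, but its quantitative side is not. We leave the following problems open.
\begin{itemize}
\item Can the factor $2^{O(\psi(Q))}$ in Theorem \ref{thm:main} be replaced by a constant? We do not even know whether $O(p)$ receivers can rule out GF($p$) for every prime $p$.
\item What is $\limsup q^*_{max}/|T|$ as $|T|\to\infty$? By Theorem \ref{thm:linear} and \cite{Jaggi}, it lies between $1/2$ and 1.
\item Is there a fixed source dimension that realizes every admissible set? By Proposition \ref{prop:klein}, it would have to be at least 4.
\end{itemize}

\appendices
\section{Proof of Lemma \ref{lem:one}}\label{App:one}
Let $q$ be a power of the prime $p$. Call a finite field \emph{good} if it is not isomorphic to a subfield of GF($q$). By Theorem \ref{thm:scheme}, it suffices to find a scheme of size $q\cdot2^{O(\psi(q))}$ whose tests can be passed over every good field but not over GF($q$). They then cannot be passed over any subfield either.

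A \emph{valve} is a scheme with a first variable $x$ (the input), a last variable $y$ (the output), and a nonempty list of \emph{settings}. A setting selects one rule for each variable other than $x$. Under a weighting it yields $y=hx$, and we call $h$ its \emph{gain}. The setting is \emph{open} if $h\ne0$. The valve has \emph{strength} $\delta$ if the following hold.
\begin{itemize}
\item[(V1)] Over every good field, some weighting passes its tests and gives all its settings gain zero.
\item[(V2)] Over GF($q$), every weighting that passes its tests makes at least a fraction $\delta$ of its settings open.
\end{itemize}
To \emph{attach} a valve at a variable $u$ of another scheme, we add a fresh copy of the valve, tests included, and identify its input with $u$. The tests keep their meaning, because all variables outside the copy receive null rules.

\subsection{A weak valve}
We construct a valve with $\kappa=O(\log4q)$ settings, size $O(\kappa)$ and strength $1/\kappa$. Put
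\[
P(\xi)=\xi^q+(p-1)\xi+p.
\]
This polynomial vanishes on GF($q$). It takes a nonzero value on every good field: use $\xi=0$ if the characteristic is not $p$, and an element with $\xi^q\ne\xi$ otherwise. By repeated squaring and doubling, there is a sequence
\[
\xi_0=1,\quad \xi_1=\xi,\quad\xi_2,\ \dots,\ \xi_n=P(\xi),\qquad n=O(\log4q),
\]
in which each $\xi_k$ with $k\ge2$ is the sum or the product of two earlier terms.

The variables are $x,u_1,u_2,u_3,u_4,y$. The non-null rules are
\[
u_1=a_ix,\quad u_2=b_iu_1,\quad u_3=c_ix,\quad u_4=c'_ix\qquad(0\le i\le n)
\]
and $y=\beta_2u_2+\beta_3u_3+\beta_4u_4$. In what follows, $b_i,c_i,c'_i$ stand for $\beta_2b_i,\beta_3c_i,\beta_4c'_i$. A choice of rules then produces the gain $a_ib_j+c_k+c'_l$, and null rules let us omit any of the three summands.

The only test is $a_nb_0\ne0$, with root $x$. The settings are those with the gains
\begin{align}
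&a_ib_0+c_i,\quad a_0b_i+c_i,\quad a_ib_0+c'_i &&\text{for }0\le i\le n,\label{eq:copy}\\
&a_ib_j+c_k &&\text{for each step }\xi_k=\xi_i\xi_j,\label{eq:mult}\\
&a_kb_0+c_i+c'_j &&\text{for each step }\xi_k=\xi_i+\xi_j.\label{eq:add}
\end{align}
For (V1), choose $\xi$ with $P(\xi)\ne0$, and put $\beta_2=\beta_3=\beta_4=1$, $a_i=b_i=\xi_i$ and $c_i=c'_i=-\xi_i$.

For (V2), suppose that a weighting over GF($q$) passes the test and makes all these gains zero. By \eqref{eq:copy}, $a_0b_n=a_nb_0\ne0$, so $a_0$ and $b_0$ are nonzero. Put $\eta_i=a_i/a_0$. Then \eqref{eq:copy} gives $b_i=b_0\eta_i$ and $c_i=c'_i=-a_0b_0\eta_i$. By \eqref{eq:mult} and \eqref{eq:add}, the $\eta_i$ obey the same recursion as the $\xi_i$, with $\eta_0=1$. Hence $\eta_n=P(\eta_1)=0$, contrary to $a_n\neq0$. So at least one setting is open.

\subsection{Selectors and forks}
Suppose we are given a valve, a \emph{reference} variable $z$, and $2^d$ other variables called \emph{leaves}. A \emph{selector} of depth $d$ is a complete binary tree on these leaves whose internal nodes are new variables. Its highest node is its \emph{top}.

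Let $t$ be an internal node with children $t_0,t_1$. For $b=0,1$, attach a copy of the valve at $t_b$, with output $y_b$. Give $t$ the rule
\[
t=\mu_by_b+\nu_bz,
\]
with fresh weights, and add the test $\mu_b\ne0$. This valve and this rule form the \emph{link} from $t_b$ to $t$. When $z=1$ and the valve has a setting of gain $h$, the link acts on values as $\zeta\mapsto\mu_bh\zeta+\nu_b$. This map is a permutation of the field if $\mu_b\ne0$ and the setting is open.

Now consider any collection of selectors with the same reference $z$. A \emph{route} is a path of links together with a setting for each link. Its first variable is given the null rule. A \emph{fork} is a pair of routes that end at the same node $t$ through its two different links. Apart from $t$, the two routes may share only an initial part, on which they use the same settings.

A fork defines a test with root $z$. Select the rules prescribed by the two routes, using the last rule of one of them as the extra rule. The test is passed exactly when the routes deliver different values at $t$.

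Over a good field, the \emph{standard weighting} uses (V1) in every valve and puts $\mu_b=1$ and $\nu_b=b$. It passes the tests of the selectors. It also passes every fork test, since the two links into $t$ deliver 0 and 1.

\subsection{A strong valve}
For each $g\ge1$, we construct a valve of strength $1-2^{1-g}$ and size $\kappa^{O(g)}$.

Let $x$ be the input and let $N=g\kappa^{g+1}$. Using weak valves, build $N$ selectors of depth $g$ with reference $x$ and fresh leaves. In each selector, include the tests of all forks whose routes start at leaves. There are at most $4^g\kappa^{2g}$ of them per selector. Attach one more weak valve at the top of the $i$th selector, with output $y_i$. Give the output $y$ the rule $y=\sum_i\beta_iy_i$, and add the tests $\beta_i\ne0$. The size is $\kappa^{O(g)}$.

A setting of the new valve is specified by choosing, for each $i$, a leaf of the $i$th selector and a setting for each of the $g+1$ weak valves between that leaf and $y_i$. Property (V1) holds with the standard weighting and $\beta_i=1$, since the last weak valves make every $y_i$ zero.

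For (V2), take a weighting over GF($q$) that passes the tests, and fix one open setting in each weak valve. Put $x=1$ and choose a uniformly random setting of the new valve. Let $G_i$ be the event that all $g+1$ settings chosen for index $i$ are the fixed ones. These events are independent, each has probability $\kappa^{-g-1}$, and they are independent of the chosen leaves. So the probability that none occurs is at most $e^{-g}$.

Given $G_i$, the value $y_i$ is uniform on $2^g$ distinct elements. Indeed, the routes from two different leaves have different values where they meet, by a fork test, and afterwards the same permutations are applied to both. Condition on which events occur, pick an $i$ for which $G_i$ does, and condition also on all choices for the other indices. Then $y=0$ has probability at most $2^{-g}$. Altogether, $\Pr[y=0]\le e^{-g}+2^{-g}\le2^{1-g}$.

\subsection{A collision lemma}
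Set
\[
K=\Big\lceil\sqrt{\log(4q)/\log\log(4q)}\Big\rceil,\quad \ell=2^K,\quad d=K+\Big\lceil\frac{\log(2q)}{K}\Big\rceil,\quad w=2^d.
\]
Then $\ell/w\le1/2$ and $(\ell/w)^K\le1/(2q)$.

Suppose that a permutation $\phi_{m,a,b}$ of GF($q$) is given for all $1\le m\le\ell$ and $1\le a,b\le w$. For a word $\mathbf a=(a_0,\dots,a_j)$ with letters in $\{1,\dots,w\}$, put
\[
\Phi(\mathbf a)=\phi_{j,a_j,a_{j-1}}\circ\dots\circ\phi_{1,a_1,a_0}(0).
\]
For $0\le i<j\le\ell$, an \emph{$(i,j)$-pair} is a pair of such words $\mathbf a,\mathbf a'$ that agree in positions $0,\dots,i$ and $j$. It is \emph{separated} if $a_m\ne a'_m$ whenever $i<m<j$. It \emph{collides} if $\Phi(\mathbf a)=\Phi(\mathbf a')$.

\begin{lemma}\label{lem:collide}
For some $i,j$ with $j-i\ge2$, a uniformly random $(i,j)$-pair is separated and collides with probability at least $1/(4q)$.
\end{lemma}
\begin{proof}
Let $D$ be the largest of these probabilities. Let $E(i,j)$ be the probability that a random $(i,j)$-pair collides. For a distribution $\pi$ on GF($q$), write $\|\pi\|^2=\sum_\zeta\pi(\zeta)^2$. Given their common letters, the two words of a pair are independent and identically distributed. Since $\|\pi\|^2\ge1/q$ for every $\pi$, we have $E(0,\ell)\ge1/q$.

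Fix $i<m<j$ and condition an $(i,j)$-pair on $a_m=a'_m$, an event of probability $1/w$. We claim that it then collides with probability at most $\min\{E(i,m),E(m,j)\}$.

For the first bound, condition further on $a_0,\dots,a_i,a_m$ and on all letters after position $m$. The values reached at position $m$ are independent, with a common distribution $\pi$ that depends only on $a_0,\dots,a_i,a_m$. The remaining steps apply a fixed permutation to each value. By the Cauchy--Schwarz inequality, the results agree with probability at most $\|\pi\|^2$. The average of $\|\pi\|^2$ is $E(i,m)$.

For the second bound, condition instead on $a_0,\dots,a_i,a_m,a_j$. Then $\Phi(\mathbf a)$ and $\Phi(\mathbf a')$ are independent with a common distribution $\pi$. This distribution is the average of the distributions $\pi_\sigma$ obtained by also fixing $\sigma=(a_{i+1},\dots,a_{m-1})$. By convexity, $\|\pi\|^2$ is at most the average of $\|\pi_\sigma\|^2$. Averaging the latter over all conditioned letters gives $E(m,j)$. This proves the claim.

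Consequently, for $j-i\ge2$,
\[
E(i,j)\le D+\frac1w\sum_{i<m<j}\min\{E(i,m),E(m,j)\}.
\]
Let $e_k=\max\{E(i,j):j-i\ge2^k\}$. If $j-i\ge2^k$, then one of $m-i$ and $j-m$ is at least $2^{k-1}$. Hence $e_k\le D+(\ell/w)e_{k-1}$ for $1\le k\le K$. Since $e_0\le1$,
\[
\frac1q\le e_K\le2D+\Big(\frac{\ell}{w}\Big)^K\le2D+\frac1{2q}.\qedhere
\]
\end{proof}

\subsection{The scheme}
Use the strong valve with $g=\lceil\log(8\ell d)\rceil$. Its strength is at least $1-1/(4\ell d)$. Take a reference variable $z$ and variables $v_{0,1},\dots,v_{0,w}$. For $1\le m\le\ell$ and $1\le a\le w$, let $v_{m,a}$ be the top of a fresh selector with reference $z$ and leaves $v_{m-1,1},\dots,v_{m-1,w}$.

Call this scheme $\Sigma$. Its size is $n_0=O(\ell w^2)\kappa^{O(g)}$. We have $K\le d=O(\psi(q))$ and
\[
g\log\kappa=O\big((K+\log d)\log\log4q\big)=O(\psi(q)).
\]
Thus $n_0=2^{O(\psi(q))}$.

Draw a random fork of $\Sigma$ as follows. Choose $(i,j)$ uniformly among the at most $\ell^2$ pairs with $j-i\ge2$. Choose a uniformly random separated $(i,j)$-pair $\mathbf a,\mathbf a'$, and independent uniformly random settings for all links. The word $\mathbf a$ determines a route through $v_{0,a_0},\dots,v_{j,a_j}$, and likewise for $\mathbf a'$. These routes coincide up to $v_{i,a_i}$. They are then disjoint until they meet inside the selector with top $v_{j,a_j}$, which they enter at different leaves. Cutting them at the meeting node gives a fork.

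Fix a weighting over GF($q$) that passes the tests of $\Sigma$. The two uncut routes contain at most $2\ell d$ links. So, whatever the words are, all their settings are open with probability at least $1/2$. Given this event, those settings are independent and uniform among the open ones. The probability of failing the fork test is therefore at least half of what it would be if every link of $\Sigma$ received an independent uniformly random open setting.

For any choice of open settings, the passage from $v_{m-1,b}$ to $v_{m,a}$ is a permutation $\phi_{m,a,b}$ of GF($q$). After the meeting node, the two routes apply the same permutation. So the fork test fails exactly when the pair collides. Conditioning on separation does not decrease the probability in Lemma \ref{lem:collide}. It follows that our weighting fails the random fork test with probability at least $1/(8q\ell^2)$.

Now add to $\Sigma$ the tests of $M=\lceil8q\ell^2(n_0\ln q+1)\rceil$ independent random forks. There are at most $q^{n_0}$ weightings over GF($q$). The probability that one of them passes all tests is at most
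\[
q^{n_0}\Big(1-\frac1{8q\ell^2}\Big)^M<1.
\]
Fix a choice of forks for which none does. Over every good field, the standard weighting passes all tests. The final size is $n_0+M=q\cdot2^{O(\psi(q))}$, as required. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:klein}}\label{App:klein}
Characteristic 2 is trivial, so let $F$ be a field as in the statement, of odd characteristic. We lift the binary solution to the lattice of the Klein quartic, described in \cite{Elkies}.

Let $\lambda=(-1+\sqrt{-7})/2$, so that $\lambda+\bar\lambda=-1$ and $\lambda\bar\lambda=2$. The ring $\mathcal O=\mathbb Z[\lambda]$ is a principal ideal domain, and $\mathcal O/\lambda\mathcal O=\GF(2)$. Let $R$ be the set of 42 \emph{roots} obtained from
\[
(2,0,0),\qquad(\lambda,\lambda,0),\qquad(\bar\lambda,1,1)
\]
by permuting coordinates and changing signs. They span a free $\mathcal O$-module $L$ of rank 3. Each root has $\langle a,a\rangle=2$ for the form $\langle a,b\rangle=\frac12\sum_ia_i\bar b_i$. The signed permutations and the reflection in $(\bar\lambda,1,1)$ generate a unitary group that permutes $R$ transitively. This is classical \cite{Elkies} and can be checked directly. Since $\langle b,(2,0,0)\rangle=b_1$, the form takes values in $\mathcal O$ on $L$.

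Write $\equiv$ for congruence modulo $\lambda L$. We claim that for roots $a\not\equiv b$, some root $c\equiv a+b$ is an $\mathcal O[1/2]$-linear combination of $a$ and $b$. By symmetry, let $a=(2,0,0)$. Note that $-1$ and $\bar\lambda$ are both congruent to 1 modulo $\lambda$. Up to signs and the order of the last two coordinates, the cases are as follows.
\begin{itemize}
\item If $b_1=1$ or $b_1=\bar\lambda$, take $c=b-b_1a=(-b_1,b_2,b_3)$.
\item If $b=(\lambda,\lambda,0)$, take $c=a-\bar\lambda b=(0,-2,0)$.
\item If $b=(0,2,0)$, take $c=(a+b)/\bar\lambda=(\lambda,\lambda,0)$.
\item If $b=(0,\lambda,\lambda)$, then $a+b=\lambda(\bar\lambda,1,1)$, so $a\equiv b$ and this case does not arise.
\end{itemize}

Choose three roots whose classes form a basis of $L/\lambda L$, and use them to identify $L/\lambda L$ with $\GF(2)^3$. Assign these roots to the source edges. Process the other edges from upstream to downstream. Assign 0 to an edge whose binary coding vector is 0. Any other coding vector is a sum of at most three linearly independent incoming vectors. By at most two uses of the claim, its class contains a root that is an $\mathcal O[1/2]$-linear combination of the incoming roots. Assign that root to the edge.

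Suppose three roots have independent classes. Their determinant $\theta\in\mathcal O$ relative to a basis of $L$ is nonzero. The Gram determinant of that basis is a positive integer, so Hadamard's inequality gives $|\theta|^2\le8$.

By hypothesis there is a homomorphism $\mathcal O[1/2]\to F$. Its image has at least 9 elements, because $x^2+x+2$ has no root modulo 3 or 5, and characteristics 2 and 7 are excluded. Every nonzero element of $\mathcal O$ in the kernel therefore has norm at least 9. Hence $\theta$ has nonzero image. Reducing the assigned vectors to $L\otimes_{\mathcal O}F\cong F^3$ preserves full rank at the source and at all receivers. After a change of basis, it gives a solution over $F$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:brooks}}\label{App:brooks}
We use the matrix-completion view of multicast \cite{HKM}. For a bipartite graph $H$ with equal sides and weights $x_e$ on its edges, let $\det H$ be the determinant of its weighted biadjacency matrix. We prove the following statement.

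\begin{quote}
\emph{Let $q\ge3$, let $M$ be a matching in a bipartite graph $G$, and let $H_1,\dots,H_m$ be subgraphs, each with a perfect matching of its own vertex set. If $m\le q+1$, then there are weights in \emph{GF($q$)}, nonzero on $M$, such that $\det H_t\ne0$ for all $t$.}
\end{quote}

To deduce the theorem, give each edge $e$ of the network a symbol $y_e$. For each $e$ not leaving the source, write the equation $\pi_ey_e+\sum_d\kappa_{d,e}y_d=0$, where $d$ ranges over the edges entering the tail of $e$. Let $G$ be the incidence graph of equations and symbols, and let $M$ consist of the positions of the $\pi_e$. Weights that are nonzero on $M$ define a linear code.

For a receiver $t$, fix $\omega$ edge-disjoint paths to it, and obtain $H_t$ by deleting the symbols of their last edges. If $\det H_t\ne0$, these $\omega$ symbols determine all the others, so $t$ decodes. Finally, $H_t$ has a perfect matching: match the equation of each path edge with the symbol of the preceding edge, and every other equation with its own symbol.

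To prove the statement, take a counterexample with $\sum_t|E(H_t)|$ minimal. Every edge of $H_t$ then lies in a perfect matching of $H_t$. Call it \emph{forced} for $t$ if it lies in all of them, and \emph{optional} for $t$ otherwise. Let $O(e)$ be the set of $t$ for which $e$ is optional. Let $G^*$ consist of the edges with $O(e)\neq\emptyset$. It is nonempty, since otherwise the all-one weights would work.

Fix $e\in G^*$ and delete it from each $H_t$ with $t\in O(e)$. By minimality, the new instance has suitable weights. Keep all of them except $x_e$, and return to the original instance. For $t\in O(e)$, the determinant $\det H_t$ is an affine function of $x_e$ that is nonzero at 0. For the other $t$, it is nonzero whenever $x_e\ne0$, and it is independent of $x_e$ unless $e$ is forced for $t$. Since no value of $x_e$ works, we conclude that:
\begin{itemize}
\item[(a)] $e$ belongs to $M$ or is forced for some $t$;
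\item[(b)] every nonzero element of GF($q$) is a root of $\det H_t$ for some $t\in O(e)$, and so $|O(e)|\ge q-1$.
\end{itemize}

We next show that all edges of $G^*$ at a vertex $v$ have the same set $O(e)$. If one edge at $v$ is optional for $t$, then so is another. This settles the case of degree at most 2 in $G^*$. If the degree is at least 3, then two of the edges lie outside $M$. By (a), they are forced for indices $i$ and $j$, which are necessarily distinct. No edge at $v$ is then optional for $i$ or $j$. By (b) and $m\le q+1$, every edge $e$ of $G^*$ at $v$ has $O(e)=\{1,\dots,m\}\setminus\{i,j\}$.

Thus $O(e)$ is a fixed set $O$ on each connected component $C$ of $G^*$. Let $t\in O$. All edges of $H_t$ at a vertex of $C$ are optional for $t$, so they belong to $C$. Hence $C$ is a connected component of $H_t$, and $\det H_t$ is $\det C$ times a factor that does not involve the weights on $C$.

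Take $e\in C$ and the weights chosen above for $e$. The functions $\det H_t$, $t\in O$, are nonzero multiples of the same nonzero affine function of $x_e$. Together they have at most one root. By (b), $q-1\le1$, a contradiction. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, no. 4, 2000.
\bibitem{LYC} S.-Y. R. Li, R. W. Yeung, and N. Cai, ``Linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 2, 2003.
\bibitem{KM} R. Koetter and M. M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol. 11, no. 5, 2003.
\bibitem{Jaggi} S. Jaggi, P. Sanders, P. A. Chou, M. Effros, S. Egner, K. Jain, and L. Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 6, 2005.
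\bibitem{SYLL} Q. T. Sun, X. Yin, Z. Li, and K. Long, ``Multicast network coding and field sizes,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 11, 2015; arXiv:1401.3075.
\bibitem{FS} C. Fragouli and E. Soljanin, ``Information flow decomposition for network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 3, 2006.
\bibitem{FRT} M. Feder, D. Ron, and A. Tavory, ``Bounds on linear codes for network multicast,'' ECCC Report TR03-033, 2003.
\bibitem{LL} A. Rasala Lehman and E. Lehman, ``Complexity classification of network information flow problems,'' in \emph{Proc. ACM-SIAM SODA}, 2004.
\bibitem{Anderson} S. E. Anderson, W. Halbawi, N. Kaplan, H. H. L\'opez, F. Manganiello, E. Soljanin, and J. Walker, ``Representations of the multicast network problem,'' arXiv:1701.05944, 2017.
\bibitem{SLL} Q. T. Sun, S.-Y. R. Li, and Z. Li, ``On base field of linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 12, 2016; arXiv:1510.02305.
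\bibitem{Ambadi} N. Ambadi, ``Multicast networks solvable over every finite field,'' arXiv:1805.03625, 2018.
\bibitem{DFZ} R. Dougherty, C. Freiling, and K. Zeger, ``Linear network codes and systems of polynomial equations,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 5, 2008.
\bibitem{CR} H. H. Crapo and G.-C. Rota, \emph{On the Foundations of Combinatorial Theory: Combinatorial Geometries}. MIT Press, 1970.
\bibitem{KLR} D. Kane, S. Lovett, and S. Rao, ``The independence number of the Birkhoff polytope graph, and applications to maximally recoverable codes,'' in \emph{Proc. IEEE FOCS}, 2017.
\bibitem{Janzer} O. Janzer, ``Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles,'' \emph{Israel J. Math.}, vol. 253, 2023; arXiv:2006.01062.
\bibitem{Elkies} N. D. Elkies, ``The Klein quartic in number theory,'' in \emph{The Eightfold Way}, MSRI Publications, vol. 35. Cambridge Univ. Press, 1999.
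\bibitem{HKM} N. J. A. Harvey, D. R. Karger, and K. Murota, ``Deterministic network coding by matrix completion,'' in \emph{Proc. ACM-SIAM SODA}, 2005.
\end{thebibliography}
\end{document}
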